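\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ee}{\mathbf e}
\newcommand{\NN}{\mathcal N}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}

\title[Classification of solutions of vortex equations]{The classification of solutions of vortex equations on the plane and its geometric applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the solutions of the vortex equation on $\C$ for every nonconstant entire function $\phi$ of finite order, and more generally under an integral growth condition. They are parametrized by the nonnegative harmonic minorants of $\log(1/|\phi|)$ on $\{|\phi|<1\}$. In particular, the solution is unique whenever $\phi$ has exponential type zero. For an arbitrary entire function, uniqueness holds after subtracting any constant outside a set of capacity zero. Examples show that the growth condition cannot be removed from the classification. The positive results also hold for cyclic Toda systems, and they apply to harmonic maps and affine spheres.
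\end{abstract}
\maketitle

\section{Introduction}
Fix an integer $k\ge2$ and a nonconstant entire function $\phi$. This paper describes the set of all smooth solutions on $\C$ of the vortex equation
\begin{equation}\label{main}
\triangle w=e^w-|\phi|^2e^{-(k-1)w}.
\end{equation}
Its solutions correspond to harmonic maps into $\mathbb H^2$ when $k=2$ \cite{Wan,WanAu}, and to hyperbolic affine spheres when $k=3$ \cite{SW,DW}.

Li \cite{Li} proved that there is exactly one solution $w_c$ for which $e^{w_c}|dz|^2$ is complete. She showed that there is no other solution if $\phi$ is a polynomial, and that there is another one if $\phi$ is transcendental with finitely many zeros. She asked what happens when there are infinitely many zeros. Li and Mochizuki extended these results to Toda systems \cite{LM1}. In \cite{LM2} they classified all solutions when $\phi$ has \emph{multiple growth orders}. This means that $\phi$ has an expansion of a prescribed exponential form in every direction, as finite sums of exponentials of polynomials do. Such functions have finite order. As far as we know, \cite{LM2} is the most general classification to date; the recent work \cite{Mi} on subharmonic weights concerns complete solutions.

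We impose no regularity on the growth of $\phi$ and no condition on its zeros. Let $B_r=\{|z|<r\}$ and
\[
\Omega=\{|\phi|<1\},\qquad M(r)=\max_{|z|=r}|\phi|,\qquad
\mm(r)=\frac1{\pi r^2}\int_{B_r}\log^+\frac1{|\phi|}\,dA .
\]
The components of $\Omega$ are simply connected by the maximum principle. Our growth condition is
\begin{equation}\label{G}\tag{G}
\int_1^\infty\frac{\log^+\mm(r)}{r^{3/2}}\,dr<\infty .
\end{equation}
Jensen's formula gives $\mm(r)\le\log^+M(r)+O(1)$. So \eqref{G} holds for every $\phi$ of finite order, and whenever $\log\log M(r)=O(r^\gamma)$ with $\gamma<\frac12$. Call a continuous function $h$ on $\C$ \emph{admissible} if it is harmonic on $\Omega$ and
\[
0\le h\le\frac2{k-1}\log^+\frac1{|\phi|}.
\]

The first main theorem is the classification.

\begin{thm}\label{thmA}
Suppose $\phi$ satisfies \eqref{G}. Then the relation
\[
w=w_c-h+o(|z|^{1/2})\qquad(z\to\infty)
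\]
is a bijection between the solutions $w$ of Equation \eqref{main} and the admissible functions $h$. If $\phi$ has finite order, the error is $O(\log|z|)$.

In particular, the solution is unique if and only if $\phi\circ f$ is a Blaschke product for every conformal map $f$ of the unit disk $\D$ onto a component of $\Omega$.
\end{thm}

For finite order the space of solutions is finite dimensional.

\begin{thm}\label{thmB}
If $\phi$ has finite order $\rho$, the set of solutions of Equation \eqref{main}, with the topology of locally uniform convergence, is homeomorphic to $[0,1]^p$ for an integer $0\le p\le\rho$. If $\log M(r)=o(r)$, the solution is unique.
\end{thm}

Both bounds are sharp, since $e^{z^p}$ gives a cube of dimension $p$. Thus Li's uniqueness theorem extends from polynomials to all functions of exponential type zero. The next theorem needs no upper bound on the growth of $\phi$.

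\begin{thm}\label{thmC}
Let $\phi$ be any nonconstant entire function.\\
(1) If $\liminf_{r\to\infty}\mm(r)/\sqrt r=0$, then Equation \eqref{main} has a unique solution.\\
(2) For all $a\in\C$ outside a set of logarithmic capacity zero, Equation \eqref{main} with $\phi$ replaced by $\phi-a$ has a unique solution.
\end{thm}

One would like Theorem \ref{thmA} to hold for all entire functions. It does not. The exponent in \eqref{G} is sharp, and in general both directions of the uniqueness criterion fail.

\begin{thm}\label{thmD}
Let $k\geq 2$.\\
(1) For $\phi=\exp(\cos\sqrt z)$, which has $\log\log M(r)\le\sqrt r$, some solution is not of the form $w_c-h+o(|z|^{1/2})$ with $h$ admissible.\\
(2) There is an entire $\phi$ whose only admissible function is $0$, but for which the solution is not unique.\\
(3) There is an entire $\phi$ with a nonzero admissible function, but for which the solution is unique.
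\end{thm}

\begin{rem}
The functions constructed for (2) and (3) grow extremely fast. We do not determine the exact growth at which the uniqueness criterion, as opposed to the asymptotic formula, first fails. Nor do we give a necessary and sufficient condition for uniqueness beyond \eqref{G}.
\end{rem}

Several ideas come from earlier work. Exhaustion by Dirichlet problems combined with Phragm\'en--Lindel\"of arguments is the strategy of \cite{LM2}. Ivrii \cite{Iv} parametrized nearly maximal solutions of the Gauss curvature equation in the disk by their deficiency from the maximal one. The Blaschke condition in Theorem \ref{thmA} goes back to Heins \cite{He}, and the averaging in Theorem \ref{thmC}(2) to Frostman \cite{Fr}. The new analytic step is Lemma \ref{decay}. It shows that the complete metric cannot be large where a solution differs appreciably from $w_c$, and it replaces the asymptotic expansions of $\phi$ used in \cite{LM2}.

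\subsection{Toda systems}
We prove Theorems \ref{thmA}--\ref{thmC} for maps $w:\C\to\R^n$ satisfying
\begin{equation}\label{toda}
\triangle w=c_0|\phi|^2e^{\alpha_0\cdot w}\alpha_0+\sum_{i=1}^nc_ie^{\alpha_i\cdot w}\alpha_i .
\end{equation}
Here $c_i>0$, the vectors $\alpha_1,\dots,\alpha_n$ form a basis, and $\alpha_0=-\sum_{i\ge1}m_i\alpha_i$ with positive integers $m_i$. We assume that the vector $\ee$ with $\alpha_i\cdot\ee=1$ for $i\ge1$ has the form $\sum_{i\ge1}b_i\alpha_i$ with $b_i>0$. We put $m_0=1$ and $k=\sum_{i\geq0}m_i$.

Equation \eqref{main} is the case $n=1$, $\alpha_1=c_1=1$, $\alpha_0=1-k$, $c_0=1/(k-1)$. The Toda equation of \cite{LM1,LM2} for the $k$-differential $\phi\,dz^k$ is the case where $\alpha_1,\dots,\alpha_n$ are the simple roots of $\mathfrak{sl}_k$ and all $m_i=1$. For \eqref{toda}, the interval $[0,1]$ in Theorem \ref{thmB} becomes an $n$-simplex, and the classification is Theorem \ref{class}. On $\C$, this extends the classification of \cite{LM2} to all functions satisfying \eqref{G}.

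\subsection{Geometric applications}
Suppose a prescribed Hopf or Pick differential on $\C$ satisfies \eqref{G}. Theorem \ref{thmA} then classifies the corresponding harmonic maps $u:\C\to\mathbb H^2$ with $\partial u\ne0$, or the hyperbolic affine spherical immersions. Dumas and Wolf \cite{DW} asked whether the Blaschke metric can have positive curvature somewhere when the Pick differential is a polynomial, and Li \cite{Li} showed that it cannot. Under \eqref{G} we show that positive curvature occurs exactly when uniqueness fails. See Theorems \ref{harm} and \ref{aff}.

\section{Main tools}
We write $B(z,\delta)$ for a Euclidean disk and $t^-=\max(-t,0)$.

\subsection*{The complete solution} (\cite[Section 3]{Li})
Equation \eqref{main} has exactly one solution $\lambda$ such that $e^\lambda|dz|^2$ is complete. It satisfies $|\phi|^2e^{-k\lambda}\le1$, and every other solution is strictly smaller than $\lambda$ at every point.

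\subsection*{Cheng--Yau maximum principle} (\cite{CY})
On a complete surface with curvature bounded below, a $C^2$ function with $\triangle_gu\ge ce^u-C$, where $c,C>0$, satisfies $ce^u\le C$.

\subsection*{Keller--Osserman estimate}
If $\triangle u\ge e^u-K$ near $\ol{B(z_0,\delta)}$, with $K\ge0$, then $e^{u(z_0)}\le8\delta^{-2}+K$. Indeed, $\tau=\delta^2(\delta^2-|z-z_0|^2)^{-2}\ge\delta^{-2}$ satisfies $\triangle\log\tau=8\tau$. So $e^u\le8\tau+K\le(8+K\delta^2)\tau$ at a maximum point of $e^u/\tau$.

\subsection*{Borel's lemma} (\cite[Lemma 2.4]{Ha})
If $\mu\ge1$ is continuous and increasing on $[r_0,\infty)$, then $\mu(r+1/\mu(r))<2\mu(r)$ outside a set of finite length.

\subsection*{Theorems of Lindel\"of and Koebe} (\cite{Ne,CL})
Suppose an entire function is bounded in a Jordan sector whose sides are two disjoint arcs going to $\infty$, and tends to $0$ along both sides. Then it tends to $0$ uniformly in the sector (Lindel\"of). Suppose a bounded holomorphic function on $\D$ tends uniformly to $0$ on a sequence of arcs that approach $\partial\D$ and have diameters bounded below. Then it vanishes identically (Koebe).

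\subsection*{Tsuji's inequality} (\cite[Theorem III.67]{Ts})
Let $D\subset\C$ be open. Let $\theta(t)$ be the angular measure of $D\cap\partial B_t$, with $\theta(t)=\infty$ if $\partial B_t\subset D$. For $z\in D$ and $r>4|z|$, the harmonic measure of $\partial B_r$ in $D\cap B_r$ at $z$ is at most
\[
C\exp\Big(-\pi\int_{2|z|}^{r/2}\frac{dt}{t\,\theta(t)}\Big),
\]
where $C$ is an absolute constant. We record three classical consequences of this inequality and of Liouville's theorem.

\begin{lem}\label{PL}
Let $u,u_1,\dots,u_q$ be nonnegative continuous subharmonic functions on $\C$.\\
(1) If $u$ has a zero on $\partial B_t$ for all $t$ outside a set of finite length, and $\liminf r^{-1/2}\max_{\ol B_r}u=0$, then $u\equiv0$.\\
(2) If $q\ge2$ and the sets $\{u_j>0\}$ are nonempty and disjoint, then $\liminf r^{-q/2}\max_j\max_{\ol B_r}u_j>0$.\\
(3) If $u$ is nonconstant, then $u\to\infty$ along some path going to $\infty$.
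\end{lem}
\begin{proof}
For (1), apply Tsuji's inequality to $\{u>0\}$, with $\theta\le2\pi$ outside the exceptional set. In (2), every large circle meets all the sets $\{u_j>0\}$. Thus $\sum\theta_j\le2\pi$ and $\sum\pi/\theta_j\ge q^2/2$, so the product of the $q$ maxima is at least $cr^{q^2/2}$. For (3), let $t>\inf u$. Then $u$ is unbounded on each component of $\{u>t\}$, since otherwise $u-t$, extended by zero, would be bounded, nonconstant and subharmonic on $\C$. Run a path through nested components as $t\to\infty$.
\end{proof}

\section{Comparison with the complete solution}\label{sec3}
In this section $\phi$ is arbitrary, and the positive constants $c,C$ depend only on the $\alpha_i$ and $c_i$, not on $\phi$. Let $\lambda$ be the complete solution of the scalar Equation \eqref{main}, and put
\[
\sigma=e^\lambda,\qquad\psi=\log|\phi|^2,\qquad\Theta=k\lambda-\psi\in[0,\infty],\qquad\kappa=1-e^{-\Theta}\in[0,1].
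\]
Then $\triangle\lambda=\kappa\sigma$, and the metric $\sigma|dz|^2$ has curvature $-\kappa/2$.

\begin{lem}\label{grad}
There is an absolute constant $L\geq1$ with $|\nabla\lambda|\le L\sigma^{1/2}$. In particular, $\sigma^{-1/2}$ is $L$-Lipschitz.
\end{lem}
\begin{proof}
Let $t$ be the $\sigma$-distance from $z_0$. By the Cartan--Hadamard theorem, $U=\{t<1\}$ is a Jordan domain, and its $\sigma$-area is bounded by volume comparison. Let $f:\D\to U$ be conformal with $f(0)=z_0$, and set $W=\lambda\circ f+\log|f'|^2$. Then $0\le\triangle W\le e^W$. As $e^W$ is subharmonic with bounded integral, $W\le C$ on $\ol B_{1/2}$.

By Laplacian comparison, $G=\log\big(\tanh\frac12/\tanh\frac t2\big)$ is subharmonic on $U\setminus\{z_0\}$. The function $G+\log|f^{-1}|$ is bounded near $z_0$ and vanishes on $\partial U$, so it is nonpositive. Letting $z\to z_0$ gives $e^{W(0)/2}\ge2\tanh\frac12$.

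So on $B_{1/2}$ the function $C-W$ is nonnegative, has bounded Laplacian, and is bounded at $0$. Subtracting a Newtonian potential and using Harnack's inequality gives $|\nabla W(0)|\le C$. Bieberbach's inequality $|f''(0)|\le4|f'(0)|$ then yields $|\nabla\lambda(z_0)|\,|f'(0)|\le C$. Finally, $\sigma(z_0)^{1/2}|f'(0)|=e^{W(0)/2}\ge c$.
\end{proof}

Write $w=\lambda\ee+y$. System \eqref{toda} becomes $\triangle y=\sigma F(z,y)$, where
\[
F=\sum_{i=0}^nt_i\alpha_i-\kappa\ee,\qquad t_0=c_0(1-\kappa)e^{\alpha_0\cdot y},\qquad t_i=c_ie^{\alpha_i\cdot y}\quad(i\ge1).
\]
We have
\begin{equation}\label{mono}
(y-y')\cdot\big(F(z,y)-F(z,y')\big)\ge\sum_{i\ge1}c_i\,\alpha_i\cdot(y-y')\,\big(e^{\alpha_i\cdot y}-e^{\alpha_i\cdot y'}\big),
\end{equation}
and the right side is positive unless $y=y'$. Hence the distance between two solutions is subharmonic, and it is constant only if it is zero.

\begin{lem}\label{dir}
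The Dirichlet problem for \eqref{toda} on a disk is solvable for all continuous boundary values. There is exactly one solution $w_c=\lambda\ee+y_c$ on $\C$ with $y_c$ bounded, and $|y_c|\le C$.
\end{lem}
\begin{proof}
With $a_i=\alpha_i\cdot y$,
\[
y\cdot F=\kappa\sum_{i\ge1}a_i(c_ie^{a_i}-b_i)+(1-\kappa)\sum_{i\ge0}c_ia_ie^{a_i}.
\]
Both sums tend to $+\infty$ as $|y|\to\infty$; for the second, note that $\max_{i\ge0}a_i\to\infty$. So $y\cdot F\ge0$ for $|y|\ge C$. Let $K\ge C$ bound the boundary values of $y$. Multiply $F$ by a compactly supported cutoff in $y$ that equals $1$ for $|y|\le K$. Schauder's fixed point theorem solves the modified problem. The maximum principle for $|y|^2$ gives $|y|\le K$, so this solves the original problem.

Taking $y=0$ on $\partial B_R$ and letting $R\to\infty$ along a subsequence gives $y_c$. It is unique because bounded subharmonic functions on $\C$ are constant.
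\end{proof}

For Equation \eqref{main} we have $w_c=\lambda$. For the Toda equation, $w_c$ is the complete solution of \cite{LM1}. For $t\in[0,\infty]$, define
\[
\Lambda(t)=\{v\in\R^n:\ \alpha_i\cdot v\le0\ \ (i\ge1),\quad\alpha_0\cdot v\le t\}.
\]
This is a simplex for $0<t<\infty$, and $\alpha_0\cdot v\ge c|v|$ on $\Lambda(\infty)$. Let $D$ be $\C$ or $\ol B_R$. We use two kinds of continuous maps $D\to\R^n$.
\begin{itemize}
\item A map $x$ is a \emph{deviation} if $w_c+x$ solves \eqref{toda} in the interior of $D$, and $x(z)\in\Lambda(\Theta(z))$ for $z\in\partial D$.
\item A map $H$ is \emph{admissible} if it is harmonic in the interior of $\Omega\cap D$, and $H(z)\in\Lambda(\psi^-(z))$ for all $z\in D$.
\end{itemize}
An admissible $H$ satisfies $|H|\le C\psi^-$, so it vanishes off $\Omega$ and $|H|$ is subharmonic. For Equation \eqref{main}, $H=-h$ with $h$ admissible in the sense of the introduction.

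The first half of the next lemma is a form of Simpson's estimate, as used in \cite{LM1}.

\begin{lem}\label{basic}
Every deviation satisfies
\[
\alpha_i\cdot x\le C\ \ (i\ge1),\qquad\alpha_0\cdot x\le\Theta+C,\qquad|x|\le C(1+\Theta),\qquad|\triangle x|\le C\sigma .
\]
Moreover, $\triangle|x|\ge c\,\sigma\min(|x|,1)$ in the sense of distributions.
\end{lem}
\begin{proof}
Let $y=y_c+x$, $Q=\log\sum t_i$ and $Y=\sum t_i\alpha_i$, with sums over $i\geq0$. Off the zeros of $\phi$ we have $\triangle\log t_i=\sigma(\alpha_i\cdot Y-\kappa)$. Convexity and continuity then give, everywhere,
\[
\triangle Q\ge e^{-Q}\sum t_i\triangle\log t_i=\sigma\big(e^{-Q}|Y|^2-\kappa\big).
\]
Since $\prod t_i^{m_i}\le C$, the number $t_*=\min t_i/m_i$ is at most $C$. In $Y=\sum(t_i-t_*m_i)\alpha_i$ the coefficients are nonnegative and one of them vanishes. Any $n$ of the $\alpha_i$ are independent, so $|Y|\ge c(e^Q-kt_*)$. Therefore $\sigma^{-1}\triangle Q\ge ce^Q-C$.

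It follows that $Q\le C$. On $\C$ this is the Cheng--Yau maximum principle. On a disk it is the ordinary one, since $Q\le C$ on the boundary. This gives the first four estimates.

Finally, \eqref{mono} with $y'=y_c$ gives $x\cdot\triangle x\ge c\sigma|x|\min(|x|,1)$. Now use $\triangle(|x|^2+\delta)^{1/2}\ge x\cdot\triangle x\,(|x|^2+\delta)^{-1/2}$ and let $\delta\to0$.
\end{proof}

We come to the key estimate. A negative power of $\sigma$ serves as a barrier, in the spirit of Ancona's strong barriers \cite{An}.

\begin{lem}\label{decay}
There is $\varepsilon\in(0,1)$, independent of $\phi$, with the following property. Let $u=|x|$ for a deviation $x$, or $u=|H|$ for an admissible $H$, on $D$. Let $z_0\in D$, $0<\delta\le1$, $S>0$ and $\beta=(\delta^2\sigma)^{-\varepsilon}$. Suppose that $u\le S$ on $D\cap\ol{B(z_0,\delta)}$ and $u\le S\beta$ on $\partial D\cap\ol{B(z_0,\delta)}$. Then $u(z_0)\le CS\beta(z_0)$.
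\end{lem}
\begin{proof}
Put $f=S(A\beta+\delta^{-2}|z-z_0|^2)$, with $A>e^2$ to be chosen. Let $O$ be the set where $u>f$ in $D\cap\ol{B(z_0,\delta)}$. It is open in $\C$, and $u=f$ on $\partial O$. On $O$ we have $A\beta<1$. Hence $\delta^2\sigma>A$, so $\lambda>2$ and $\sigma\beta\ge\delta^{-2}$. By Lemma \ref{grad},
\[
\triangle f\le S\sigma\beta\,\big(A\varepsilon^2L^2-A\varepsilon\kappa+4\big)\quad\text{on }O .
\]
On $O\cap\{\Theta>1\}$ we have $\kappa>\frac12$. So $\triangle f\le0\le\triangle u$ there, provided $\varepsilon\le1/(4L^2)$ and $A\ge16/\varepsilon$.

On $O\cap\{\Theta<2\}$ we have $\psi=k\lambda-\Theta>0$, so this set is empty if $u=|H|$. If $u=|x|$, Lemma \ref{basic} gives $u\le C$ there. Hence $\triangle u\ge c'\sigma u\ge c'AS\sigma\beta$ for a constant $c'>0$. This is at least $\triangle f$, provided $\varepsilon^2L^2\le c'/2$ and $A\ge8/c'$.

Thus $u-f$ is subharmonic on $O$ and vanishes on $\partial O$, which forces $O=\emptyset$.
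\end{proof}

Let $x$ be a deviation on $\C$, let $0<\delta\le1$, and suppose $|x|\le S$ on $B(z,\delta)$. Put $\ell=\log((2+S)/\delta)$. Lemma \ref{decay} shows that
\begin{equation}\label{lam}
|x(z)|\ge1\quad\Longrightarrow\quad\lambda(z)\le C\ell .
\end{equation}
Since $\Theta\le k\lambda+\psi^-$, Lemma \ref{basic} now gives, whether or not $|x(z)|\ge1$,
\begin{equation}\label{point}
\alpha_0\cdot x(z)\le\psi^-(z)+C\ell,\qquad|x(z)|\le C(\psi^-(z)+\ell).
\end{equation}

\begin{prop}\label{growth}
Every deviation $x$ and every admissible $H$ on $\C$ satisfy $|x|,|H|\le C(1+\mm(2r))$ on $\ol B_r$, for all $r\ge1$.
\end{prop}
\begin{proof}
For $H$ this is the mean value inequality. Let $S(t)=\max_{\ol B_t}|x|$ and $r\le t<t'\le2r$. Average \eqref{point}, with $\delta=\min(1,(t'-t)/2)$, over disks of radius $(t'-t)/2$ centered in $\ol B_t$. Since $|x|$ is subharmonic,
\begin{align*}
S(t)&\le\frac{Cr^2\mm(2r)}{(t'-t)^2}+C\log\frac{2+S(t')}\delta\\
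&\le\frac12S(t')+\frac{C(1+r^2\mm(2r))}{(t'-t)^2}+C .
\end{align*}
Iterate along $t_j=2r-(3/4)^jr$. The resulting series converges because $\frac12(\frac43)^2<1$.
\end{proof}

\section{The classification}
From now on, constants may depend on $\phi$ unless stated otherwise.

\begin{lem}\label{liou}
Let $u$ be the distance between two deviations on $\C$, or between two admissible maps on $\C$. If $\liminf r^{-1/2}\max_{\ol B_r}u=0$, then $u\equiv0$.
\end{lem}
\begin{proof}
For admissible maps, $u$ is subharmonic and vanishes off $\Omega$. No large circle lies in $\Omega$, so Lemma \ref{PL}(1) applies.

For deviations, let $\mu(r)=M(r)^{1/k}$ and choose $z_r\in\partial B_r$ with $|\phi(z_r)|=M(r)$. By Borel's lemma, for $r$ outside a set of finite length we have $|\phi|^{2/k}\le4\mu(r)^2$ on $B(z_r,1/\mu(r))$. Since $\triangle\lambda\ge e^\lambda-|\phi|^{2/k}$, the Keller--Osserman estimate gives $\sigma(z_r)\le12\mu(r)^2$. Thus $\Theta(z_r)\le k\log12$, and $u(z_r)\le C$ by Lemma \ref{basic}. Lemma \ref{PL}(1) applied to $(u-C)^+$ shows that $u$ is bounded. So $u$ is constant, and therefore zero.
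\end{proof}

Call a continuous nondecreasing $S:[0,\infty)\to[1,\infty)$ \emph{tame} if $\int_1^\infty r^{-3/2}\log S(r)\,dr<\infty$. Put
\[
E(r)=\log(2+r)+\log(2+S(r+2)),\qquad\widehat E(r)=(1+r)^{1/2}\int_{1+r}^\infty\frac{E(t)}{t^{3/2}}\,dt .
\]
Then $E(r)\le E(1+r)\le\widehat E(r)=o(r^{1/2})$. A map on $\C$ is \emph{tame} if its norm is at most $S(|z|)$ for some tame $S$.

\begin{thm}\label{class}
Let $\phi$ be any nonconstant entire function, and let $S$ be tame. There is a constant $C$ such that the following hold on $\C$.\\
(1) For each admissible $H$ with $|H|\le S(|z|)$, there is a deviation $x$ with $|x-H|\le C\widehat E(|z|)$.\\
(2) For each deviation $x$ with $|x|\le S(|z|)$, there is an admissible $H$ with $|x-H|\le C\widehat E(|z|)$.

The relation $x-H=o(|z|^{1/2})$ is a bijection between tame deviations and tame admissible maps. If $\phi$ satisfies \eqref{G}, all deviations and all admissible maps are tame.
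\end{thm}
\begin{proof}
Write $u$ for the given map, which is $H$ in (1) and $x$ in (2). Constants are independent of $u$ and of the radius $R$ below. By Lemma \ref{grad},
\begin{equation}\label{low}
\lambda(z)\ge-C\log(2+|z|).
\end{equation}

\emph{Step 1: the missing map on a disk.} We construct the other member of the pair $(x,H)$ on $\ol B_R$, and also call it $v$. It will satisfy
\begin{equation}\label{bdry}
|v|\le|u|,\qquad|x-H|\le CE(R)\qquad\text{on }\partial B_R .
\end{equation}

In case (1), solve the Dirichlet problem for $x$ with boundary values $\vartheta H$, where $\vartheta=\min(1,\Theta/(\alpha_0\cdot H))$, and $\vartheta=1$ where $H=0$. These values are continuous and lie in $\Lambda(\Theta)$, so $x$ is a deviation. Where $\vartheta<1$ we have $\psi<0$, and
\[
|H-\vartheta H|\le C(\alpha_0\cdot H-\Theta)\le C(\psi^--\Theta)=-Ck\lambda .
\]
So \eqref{bdry} follows from \eqref{low}.

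In case (2), let $\pi(z)$ be the point of $\Lambda(\psi^-(z))$ nearest to $x(z)$. Then $\pi$ is continuous, vanishes off $\Omega$, and satisfies $|\pi|\le|x|$. Lemma \ref{basic} and \eqref{point} give $|x-\pi|\le CE(|z|)$. Let $H$ be harmonic on $\Omega\cap B_R$ with boundary values $\pi$, and zero off $\Omega$. All boundary points are regular, since each lies on a nondegenerate continuum in the complement. The maximum principle for $\alpha_i\cdot H$, $i\geq1$, and for the subharmonic function $\alpha_0\cdot H+\psi$ shows that $H$ is admissible on $\ol B_R$. Again \eqref{bdry} holds.

\emph{Step 2: pointwise bounds.} Put
\[
X=\max_{\ol B_R}\frac{|x-H|}{(1+|z|)^{1/2}},\qquad E_X(z)=E(|z|)+\log(1+X).
\]
Lemma \ref{decay} with $\delta=1$ gives $|u|\le CS(|z|+1)\sigma^{-\varepsilon}$ on $\C$. By \eqref{bdry}, this bound holds for $v$ on $\partial B_R$. Also $|v|\le S(|z|)+X(1+|z|)^{1/2}$ on $\ol B_R$. A second application of Lemma \ref{decay} gives
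\[
|v|\le C\big(S(|z|+2)+X(2+|z|)^{1/2}\big)\sigma^{-\varepsilon}\quad\text{on }\ol B_R .
\]
Together with \eqref{low}, this shows that
\begin{equation}\label{lamX}
|\lambda|\le CE_X\quad\text{wherever }\max(|x|,|H|)\ge1 .
\end{equation}
As in \eqref{point}, it follows that $|x|+|H|\le C(\psi^-+E_X)$ on $\ol B_R$.

\emph{Step 3: a bound independent of $R$.} Let $O=\{z\in\ol B_R:|x-H|>AE_X\}$, where $A$ is a large constant. By \eqref{bdry}, $O$ is an open subset of $B_R$ and $|x-H|=AE_X$ on $\partial O$. On $\ol O$, Step 2 gives $|\lambda|\le CE_X$ and $\psi^-\ge(A/C-1)E_X$. Fix $A$ so large that this implies $\psi<0$ and $\Theta=k\lambda+\psi^-\ge1$ on $\ol O$.

Then $H$ is harmonic on $O$, and $\triangle\lambda\ge\sigma/2$ there. By Lemma \ref{basic}, $\triangle|x-H|\ge-|\triangle x|\ge-C\sigma$. Hence $|x-H|+C'\lambda$ is subharmonic on $O$ for a constant $C'$, and it is at most $CE_X$ on $\partial O$.

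Let $\omega$ be the harmonic measure of $O$ at $z\in O$. Since $O\subset\Omega$ and no large circle lies in $\Omega$, Tsuji's inequality gives
\[
\omega(\{|\zeta|>t\})\le C\big((1+|z|)/t\big)^{1/2}.
\]
Integrating by parts, $\int E(|\zeta|)\,d\omega(\zeta)\le C\widehat E(|z|)$. With \eqref{low} we obtain
\[
|x-H|\le C\big(\widehat E(|z|)+\log(1+X)\big)
\]
on $O$, and the same bound is trivial on the rest of $\ol B_R$. As $\widehat E(r)\le C(1+r)^{1/2}$, this gives $X\le C+C\log(1+X)$. Thus $X\le C$, and $|x-H|\le C\widehat E(|z|)$ on $\ol B_R$.

\emph{Step 4: conclusion.} Let $R\to\infty$. In case (1), elliptic estimates give a subsequence converging to a deviation on $\C$. In case (2), a subsequence converges locally uniformly on $\Omega$. The limit takes values in $\Lambda(\psi^-)$, so its extension by zero is continuous and admissible. This proves (1) and (2). The maps obtained are tame, and they are unique by Lemma \ref{liou}, which gives the bijection.

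Under \eqref{G}, the function $S(r)=C\big(1+(1+r)^2\mm(2+2r)\big)$ is tame. By Proposition \ref{growth} it bounds all deviations and all admissible maps.
\end{proof}

Let $s$ be the greatest harmonic minorant of the positive superharmonic function $\psi^-$ on $\Omega$, extended by zero. It is continuous and subharmonic on $\C$. Every admissible $H$ has $\alpha_0\cdot H\le s$, and $-s\,\ee/(k-1)$ is admissible. So $0$ is the only admissible map exactly when $s\equiv0$.

\begin{proof}[Proof of Theorem \ref{thmA}]
The bijection is Theorem \ref{class}. If $\phi$ has finite order, $S$ has polynomial growth, so $\widehat E(r)=O(\log r)$. Finally, a holomorphic $g:\D\to\D$, $g\not\equiv0$, is a Blaschke product exactly when $\log(1/|g|)$ has no positive harmonic minorant.
\end{proof}

\section{Discussion on the uniqueness}
\subsection{Functions of finite order}
For each component $U$ of $\Omega$, fix a conformal map $f_U:\D\to U$. By Herglotz's theorem, $s\circ f_U$ is the Poisson integral of a measure on $\partial\D$. Together these form a measure $\nu$ on a countable disjoint union of circles. Harmonic functions between $0$ and $s$ correspond to measures between $0$ and $\nu$.

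\begin{lem}\label{count}
If there are $p\ge1$ disjoint sets of positive $\nu$-measure, then $\liminf r^{-p}\log M(r)>0$.
\end{lem}
\begin{proof}
We may take the sets $K_1,\dots,K_p$ compact, each within one circle. Let $h_j$ correspond to $\nu|_{K_j}$, extended by zero, and put $u_j=(h_j-\sum_{i\ne j}h_i)^+$. These functions are continuous and subharmonic on $\C$. They are nonzero because the measures are mutually singular. The sets $\{u_j>0\}$ are disjoint subsets of $\Omega$.

We construct $p$ more such functions $v_j\le\psi^+$, with nonempty disjoint positivity sets outside $\Omega$. For $p=1$, take $v_1=\psi^+$. For $p\ge2$, Lemma \ref{PL}(3) gives disjoint simple paths $\gamma_j\subset\{u_j>0\}$ along which $h_j\to\infty$, and hence $\phi\to0$. After truncation they divide $\{|z|>r_0\}$ into $p$ sectors.

Suppose $\phi$ is bounded in the sector between $\gamma_i$ and $\gamma_j$. By Lindel\"of's theorem, $\phi\to0$ uniformly there. So for large $r$, an arc $I_r\subset\partial B_r\cap\Omega$ in the sector joins $\gamma_i$ to $\gamma_j$, and both paths lie in one component $U$. Since $h_j\to\infty$ along $\gamma_j$, the path $f_U^{-1}(\gamma_j)$ accumulates only on $K_j$, and likewise for $i$. The arcs $f_U^{-1}(I_r)$ therefore approach $\partial\D$ with diameters bounded below. Koebe's theorem gives $\phi\equiv0$, a contradiction.

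So $\phi$ is unbounded in every sector. Fix $t>\max_{\partial B_{r_0}}\psi^+$, and let $v_j$ be $(\psi-t)^+$ in the $j$th sector and zero elsewhere. All $2p$ functions are at most $C(1+\log^+M(2r))$ on $\ol B_r$; for $u_j\le\psi^-$ this follows from the mean value inequality. Now apply Lemma \ref{PL}(2) with $q=2p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{count}, $\nu$ consists of $p\le\rho$ atoms, and $p=0$ if $\log M(r)=o(r)$. Let $s=s_1+\dots+s_p$ be the corresponding decomposition. For admissible $H$, the harmonic functions $-m_i\alpha_i\cdot H$, $i\geq1$, are nonnegative with sum at most $s$. So the admissible maps are exactly the sums $\sum s_jv_j$ with $v_j\in\Lambda(1)$.

Theorem \ref{class} now gives a bijection from $\Lambda(1)^p$ to the set of solutions. The bound $|x-H|\le C\widehat E$ is uniform in $H$. So if $H_m\to H$, every subsequence of the corresponding deviations has a further subsequence converging to a deviation within $C\widehat E$ of $H$. By Lemma \ref{liou}, the bijection is continuous. Its domain is compact, so it is a homeomorphism.
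\end{proof}

\begin{rem}
Assume \eqref{G}. If $0$ is not an asymptotic value of $\phi$, then $s\equiv0$ by Lemma \ref{PL}(3), and the solution is unique. This covers Li's test case $\sin\pi z$, which also falls under \cite{LM2}.

On the other hand, $s=\psi^-$ on every component of $\Omega$ without zeros. For $e^{z^p}$ there are $p$ such components, so the cube has dimension $p$. The function $1/\Gamma$ has order $1$. It has no zeros in $\re z>1$, has modulus at least $1$ on $\re z=1$, and equals $\frac12$ at $z=3$. Its solutions therefore form exactly a closed interval.
\end{rem}

\subsection{Arbitrary entire functions}
\begin{proof}[Proof of Theorem \ref{thmC}]
Part (1) follows from Proposition \ref{growth} and Lemma \ref{liou}.

For (2), let $\mm_a$ be the function $\mm$ for $\phi-a$. By (1), it suffices to show that the Borel set $Z$ of those $a$ with $\mm_a(j)\to\infty$, $j\in\mathbb N$, has capacity zero. Otherwise $Z$ contains a compact set of positive capacity. Its equilibrium measure $\tau$ satisfies $\int\log^+|\zeta-a|^{-1}d\tau(a)\le C$ for all $\zeta\in\C$. By Fubini's theorem, $\int\mm_a(j)\,d\tau(a)\le C$ for all $j$. This contradicts Fatou's lemma.
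\end{proof}

\subsection{The growth condition cannot be removed}
In the rest of the paper we consider only Equation \eqref{main}, so $w_c=\lambda$.

\begin{proof}[Proof of Theorem \ref{thmD}(1)]
As $\phi$ has no zeros, $w=\psi/k$ is a solution. At $z=(\frac\pi2+\xi+it)^2$ we have $\log|\phi|=-\sin\xi\cosh t$. For large $t$, let $z_0$ and $z_1$ correspond to $\xi=0$ and $\xi=-e^{-t/2}$. Then $|z_1-z_0|\le Cte^{-t/2}$ and $\sigma(z_1)^{-1/2}\le|\phi(z_1)|^{-1/k}\le e^{-t}$. Lemma \ref{grad} gives $\lambda(z_0)\ge t-2\log t-C$. But $|z_0|^{1/2}\sim t$, and $w(z_0)=h(z_0)=0$ for every admissible $h$.
\end{proof}

For part (2), put $\NN_\phi(w)=\triangle w-e^w+|\phi|^2e^{-(k-1)w}$. The next lemma lets a supersolution pass through a circle on which $|\phi|$ is large.

\begin{lem}\label{extend}
Let $\phi$ be entire and $w\in C^\infty(\C)$, with $\NN_\phi(w)<0$ on $\ol B_R$. Put $\zeta=(z/R)^N$.\\
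(1) Suppose $\phi$ has no zero on $\partial B_R$. For large even $N$, the pair $\tilde\phi=(1+\zeta)\phi$, $\tilde w=w-|\zeta|/N$ satisfies $\NN_{\tilde\phi}(\tilde w)<0$ on a closed disk of radius greater than $R$, on whose boundary $|\tilde\phi|>2$.\\
(2) Let $R'>R$ and $g=2\re\zeta$. Define $\Phi$ by $\Phi(0)=0$ and $\Phi'(t)=k^{-2}(\frac12-\frac1\pi\arctan t)$. For large $N$, the pair $\tilde\phi=e^\zeta\phi$, $\tilde w=w+g/k+\Phi(g)$ satisfies $\NN_{\tilde\phi}(\tilde w)<0$ on $\ol B_{R'}$.

In both cases the values at $0$ are unchanged, and $(\tilde\phi,\tilde w)\to(\phi,w)$ in $C^2_{loc}(B_R)$ as $N\to\infty$.
\end{lem}
\begin{proof}
(1) Choose $K$ with $(K-1)|\phi|>2$ near $\partial B_R$. The disks $\{|\zeta|\le K\}$ shrink to $\ol B_R$. So for large $N$ we have $\NN_\phi(w)<0$ on such a disk and $|\tilde\phi|>2$ on its boundary. On this disk,
\[
\NN_{\tilde\phi}(\tilde w)-\NN_\phi(w)\le-N|\zeta|/|z|^2+C|\zeta|\le0
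\]
for large $N$, since $C$ is independent of $N$.

(2) We have
\[
\NN_{\tilde\phi}(\tilde w)=\triangle w+\Phi''(g)|\nabla g|^2+e^{g/k}\big(|\phi|^2e^{-(k-1)(w+\Phi(g))}-e^{w+\Phi(g)}\big).
\]
The last term is bounded above on $\ol B_{R'}$, uniformly in $N$. Indeed, for $g\le0$ we have $\Phi(g)\ge g/k^2$, so $e^{g/k-(k-1)\Phi(g)}\le1$. For large $g$ the bracket is negative, because $\Phi(t)\to\infty$ as $t\to\infty$. Where $|\zeta|^2\ge1/N$,
\[
-\Phi''(g)|\nabla g|^2\ge\frac{4N^2|\zeta|^2}{\pi k^2|z|^2(1+4|\zeta|^2)}\ge cN ,
\]
so $\NN_{\tilde\phi}(\tilde w)<0$ for large $N$. Where $|\zeta|^2<1/N$, we have $z\in B_R$ and $|g|\le2N^{-1/2}$. Since $\Phi''<0$, it follows that $\NN_{\tilde\phi}(\tilde w)\le\NN_\phi(w)+o(1)<0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(2)]
Start with $\phi=1$ and $w=-1-e^k|z|^2$, for which $\NN_\phi(w)<0$ near $0$. Apply the two parts of Lemma \ref{extend} alternately, beginning with (2), on disks whose radii tend to $\infty$. Before using (1), shrink the disk slightly to avoid zeros on its boundary. Before using (2), enlarge it slightly, so that the circle just produced lies in its interior.

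Take each $N$ so large that the pairs converge in $C^2_{loc}(\C)$ and that $|\phi|>2$ persists on the circles already produced. The limit $(\phi,w)$ satisfies $\NN_\phi(w)\le0$ on $\C$, $\phi(0)=1$ and $w(0)=-1$. Also $|\phi|\ge2$ on circles whose radii tend to $\infty$. So all components of $\Omega$ are bounded, and $0$ is the only admissible function.

Let $w_R$ solve Equation \eqref{main} on $B_R$ with boundary values $\min(w,\lambda)$. The comparison principle gives $w_R\le\min(w,\lambda)$. Off the zeros of $\phi$, the function $v_R=\psi-(k-1)w_R$ satisfies $\triangle v_R\ge(k-1)(e^{v_R}-\sigma)$. By the Keller--Osserman estimate, $v_R$ is locally uniformly bounded above there. So the nonnegative subharmonic functions $\lambda-w_R$ are locally uniformly bounded off the zeros, and hence everywhere. A subsequence of $w_R$ converges to a solution whose value at $0$ is at most $-1$. It differs from $\lambda$, since $\lambda(0)\ge\psi(0)/k=0$.
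\end{proof}

For part (3) we use the factor $1+e^{N^2(\zeta-1)}$, where again $\zeta=(z/R)^N$. It vanishes where $\zeta$ equals one of the numbers $\zeta_l=1+i\pi(2l+1)/N^2$, $l\in\mathbb Z$. Call the components of the sets $\{z:|\zeta-\zeta_l|<N^{-2}\}$ \emph{cells}. They are Jordan domains not containing $0$, and those meeting $B_{10R}$ have diameter $O(N^{-3})$. Outside the cells, the factor has modulus at least an absolute constant $c_*>0$.

\begin{lem}\label{block}
Let $R\ge1$ and $K>0$. Let $f$ be entire, with $f(0)\ne0$ and no zeros in $\{|z|\ge R\}$. Put
\[
f_N=f\,e^{K\zeta}\big(1+e^{N^2(\zeta-1)}\big).
\]
There is $C=C(f,R,K,k)$ with the following property for all large $N$. If $\phi$ is entire and $\frac12|f_N|\le|\phi|\le2|f_N|$ on $B_{8R}$, then every solution of Equation \eqref{main} satisfies $\lambda(0)-w(0)\le C/\log N$.
\end{lem}
\begin{proof}
Let $\eta=\lambda-w\ge0$. Recall that the constants of Section \ref{sec3} do not depend on $\phi$. Jensen's formula gives $\mm(8R)\le CN^28^N$, so $\eta\le CN^28^N$ on $B_{4R}$ by Proposition \ref{growth}. By \eqref{point}, $\eta\le C(\psi^-+N)$ on $B_{3R}$. Thus
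\[
\eta\le C\big(N+(\re\zeta)^-\big)\quad\text{on }\partial B_{2R}.
\]
This is immediate outside the cells, and inside them it follows from the maximum principle. On $\{\re\zeta=2\}\cap\ol B_{2R}$ we have $\sigma\ge|\phi|^{2/k}\ge ce^{2N^2/k}$. So $\eta\le1$ there for large $N$, by Lemma \ref{decay}. Hence, on the boundary of $\Pi=\{|z|<2R,\ \re\zeta<2\}$,
\[
\eta\le C\big(3-\re\zeta+N2^{-N/2}\re\sqrt{3-\zeta}\,\big).
\]
The right side is harmonic on $\Pi$, so the inequality holds throughout $\Pi$. In particular, $\eta\le C$ on $\ol B_R$.

Every point of $\partial B_R$ is within $C/N$ of a point where $\zeta=2$. Lemma \ref{grad} therefore gives $\sigma\ge c(R-|z|+1/N)^{-2}$ on $B_R$. Also $\triangle\eta\ge c\sigma\eta$ on $B_R$, by Lemma \ref{basic}. The circular means of $\eta$ are at least $\eta(0)$, so Green's formula yields
\[
C\ge c\,\eta(0)\int_0^R\frac{t\log(R/t)}{(R-t+1/N)^2}\,dt\ge c\,\eta(0)\log N .\qedhere
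\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(3)]
We construct entire functions $\phi_j$ and radii $R_j$, starting from $\phi_1=\frac12$ and $R_1=1$. The zeros of $\phi_j$ will be finite in number. Each will be enclosed by a Jordan curve in $B_{R_j}\setminus\{0\}$ that does not enclose $0$ and on which $|\phi_j|>2$.

Given $f=\phi_j$ and $R=R_j$, choose $K$ with $c_*e^{K/2}|f|>2$ near $\{R\le|z|\le10R\}$. Take $N$ so large that the bound in Lemma \ref{block} is less than $1/j$. Since $f_N/f\to1$ locally uniformly in $B_R$, we may also assume that $|f_N|>2$ on the old curves and on the boundaries of all cells in $B_{10R}$.

For large $l$, consecutive values of $|\zeta_l|$ differ by nearly $2\pi/N^2$. So some circle of radius $R_{j+1}\in(9R,10R)$ misses all closed cells. Near $\ol B_{R_{j+1}}$, write $f_N=Pe^G$, where $P$ is a polynomial with zeros in $B_{R_{j+1}}$. Put $\phi_{j+1}=Pe^Q$, where $Q$ is a Taylor polynomial of $G$ of high degree. The new curves are the boundaries of the cells in $B_{R_{j+1}}$.

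At this step, $\phi_{j+1}/f_N$ can be made arbitrarily close to $1$ on $\ol B_{R_{j+1}}$. Likewise $f_N/\phi_j$ can be made arbitrarily close to $1$ on $\ol B_{8R_{j-1}}$, on the old curves and at $0$. We can therefore arrange that $\phi_j$ converges to an entire function $\phi$ with the following properties:
\begin{itemize}
\item $0<|\phi(0)|<1$;
\item $|\phi|\ge2$ on all the curves, and every zero of $\phi$ is enclosed by one of them;
\item $\phi$ satisfies the hypothesis of Lemma \ref{block} at every step.
\end{itemize}
The component of $\Omega$ containing $0$ has no zeros, so $s\not\equiv0$. Yet every solution has $w(0)=\lambda(0)$, and therefore equals $\lambda$.
\end{proof}

\subsection{The sign of the curvature}
The metric $e^w|dz|^2$ has positive curvature exactly where $|\phi|^2e^{-kw}>1$.

\begin{prop}\label{sign}
Assume \eqref{G}. Some solution satisfies $|\phi|^2e^{-kw}>1$ somewhere if and only if the solution is not unique.
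\end{prop}
\begin{proof}
The complete solution satisfies $|\phi|^2e^{-k\lambda}\le1$, which gives one direction. For the other, suppose $s\not\equiv0$, and let $w$ correspond to $h=s/(k-1)$. If $|\phi|^2e^{-kw}\le1$ everywhere, then $k(\lambda-w)\le\Theta$. By \eqref{lam}, this gives $kh\le\psi^-+o(|z|^{1/2})$. The function $(kh-\psi^-)^+$ is continuous and subharmonic on $\C$ and vanishes off $\Omega$. It is zero by Lemma \ref{PL}(1). So $kh\le s$, a contradiction.
\end{proof}

\section{Harmonic maps}
We use the normalizations of \cite[Section 5]{Li}. Let $u:\C\to\mathbb H^2$ be harmonic, with $\partial u\ne0$ and Hopf differential $q\,dz^2$. Then $w=\log(2|\partial u|^2)$ solves Equation \eqref{main} with $k=2$ and $\phi=2q$. The Jacobian of $u$ is $\frac12(e^w-|\phi|^2e^{-w})$.

Every solution arises in this way. The pair $(w,q)$ determines the Maurer--Cartan form of the frame $\partial u/|\partial u|$, so it determines $u$ up to an orientation-preserving isometry. The complete solution gives an orientation-preserving embedding \cite{WanAu,Li}.

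\begin{thm}\label{harm}
Let $q$ be a nonconstant entire function. Consider the harmonic maps $u:\C\to\mathbb H^2$ with $\partial u\ne0$ and Hopf differential $q\,dz^2$, up to orientation-preserving isometries.\\
(1) If $2q$ satisfies \eqref{G}, they are in bijection with the admissible functions of $2q$. There is more than one exactly when one of them has negative Jacobian somewhere.\\
(2) If $q$ has exponential type zero, there is only one, and it is an embedding. For arbitrary $q$, the same holds for $q-a$, for all $a$ outside a set of capacity zero.
\end{thm}
\begin{proof}
Part (1) follows from Theorem \ref{thmA} and Proposition \ref{sign}. Part (2) follows from Theorems \ref{thmB} and \ref{thmC}.
\end{proof}

\section{Hyperbolic affine spherical immersions}
We use the normalizations of \cite[Section 6]{Li}. Consider conformally parametrized hyperbolic affine spherical immersions $\C\to\R^3$ with center $0$, affine curvature $-1$ and Pick differential $U\,dz^3$. Up to unimodular linear maps, they correspond bijectively to the solutions of Equation \eqref{main} with $k=3$ and $\phi=4U$ \cite{SW}. The Blaschke metric is $\frac12e^w|dz|^2$, and its curvature is $-1+|\phi|^2e^{-3w}$. If this metric is complete, the immersion is a proper embedding; see \cite[Section 6]{Li}.

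\begin{thm}\label{aff}
Let $U$ be a nonconstant entire function.\\
(1) If $4U$ satisfies \eqref{G}, the immersions with Pick differential $U\,dz^3$ are in bijection with the admissible functions of $4U$. There is more than one exactly when one of their Blaschke metrics has positive curvature somewhere.\\
(2) If $U$ has exponential type zero, the immersion is unique, complete and properly embedded. For arbitrary $U$, the same holds for $U-a$, for all $a$ outside a set of capacity zero.
\end{thm}
\begin{proof}
Apply Theorems \ref{thmA}--\ref{thmC} and Proposition \ref{sign} with $k=3$.
\end{proof}

\end{document}
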